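\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\BH}{\mathbb H}
\newcommand{\KT}{\mathbb K^{\rm TAC}}
\newcommand{\KM}{\mathbb K^{\rm minor}}
\newcommand{\Id}{\mathbf 1}
\newcommand{\I}{{\rm i}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}

\title{Coupled GUE-minors and the Edge-tacnode Process:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Adler and van Moerbeke showed that two GUE-matrices, conditioned on finitely many inequalities between the spectra of their principal minors, produce the same point process as the domino tilings of two large Aztec diamonds with a finite overlap. We give a short proof of this theorem and of the formulas that accompany it. Integrating the eigenvalue density level by level leads to one block determinant. The edge-tacnode kernel, the probability of the conditioning event and the volume of the double cone are all read off from it as Schur complements.
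\end{abstract}

\section{Introduction}

The spectra of the nested principal minors of a GUE-matrix interlace, and Baryshnikov \cite{Bar} found that they are uniformly distributed once the last of them is fixed. They form a determinantal point process, which also describes random tilings near a point where the arctic curve meets the boundary; see Johansson and Nordenstam \cite{JN} and Okounkov and Reshetikhin \cite{OR}. For two overlapping Aztec diamonds, Adler, Chhita, Johansson and van Moerbeke \cite{ACJvM} obtained a perturbation of this process, the \emph{edge-tacnode process}. Adler and van Moerbeke \cite{AvM} then discovered its random matrix model.

The proof in \cite{AvM} starts from the edge-tacnode kernel and reconstructs the density. It evaluates the correlation determinants on one level and on two levels. It identifies a factor in the answer with the volume of a polytope, by the Gessel--Viennot formula and an induction based on Fay identities. It then fills in the intermediate levels by a combinatorial argument about tilings. The later paper \cite{AvM2} treats a more general kernel in the same direction, and \cite{AvM3} surveys the subject.

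We go the opposite way, from the density to the kernel, and none of those steps is needed. We quote two results, both also used in \cite{AvM}: Baryshnikov's formula, and the scaling limit of \cite{ACJvM} that defines the edge-tacnode process. Fix an integer $\rho\ge1$ and $\beta\in\BR$. The two models are as follows.

\medskip\noindent
{\bf I. The matrix model.} Let $A-\beta$ and $B+\beta$ be independent infinite GUE-matrices, with weight $e^{-{\rm Tr}X^2}$ and law $\BP^{\rm GUE}$. Let $\bx^{(k)}$ and $\by^{(k)}$ be the increasingly ordered spectra of the upper-left $k\times k$ minors of $A$ and $B$, taken to be empty for $k\le0$. Set
\[
E=\bigcap_{i=1}^{\rho}\bigl\{y^{(i)}_i\le x^{(\rho-i+1)}_1\bigr\},\qquad
Z=\BP^{\rm GUE}(E)>0,\qquad \BP=\BP^{\rm GUE}(\,\cdot\mid E).
\]
At level $u\in\BZ$ place the $N_u=\max(u,\rho,\rho-u)$ points
\[
\bz^{(u)}=(\by^{(\rho-u)},\bx^{(u)}).
\]

\medskip\noindent
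{\bf II. The tiling model.} Tile two Aztec diamonds of size $N\equiv\rho \pmod 2$ and overlap $\rho$, with weight $1-\beta/\sqrt{N/2}$ for vertical dominos and $1$ for horizontal ones. In the coordinates of \cite{ACJvM}, record the $\mathbb L$-particle at $(2N-2u,\,N+z\sqrt{2N})$ as the point $(u,z)$. By \cite[Theorem 1.4]{ACJvM}, as $N\to\infty$ these points converge weakly to the determinantal process on $\BZ\times\BR$ with kernel
\begin{equation}\label{tac}
\begin{aligned}
\KT(u_1,z_1;u_2,z_2)={}&\KM(u_1,\beta-z_1;u_2,\beta-z_2)\\
&+2\sum_{\lambda\ge-\rho}\bigl((I-\mathcal K)^{-1}\mathcal A_{u_1,z_1}\bigr)(\lambda)\,\mathcal B_{u_2,z_2}(\lambda).
\end{aligned}
\end{equation}
Model II is this limit process. To define the terms, let $\BH^m(x)=\Id_{x\ge0}\,x^{m-1}/(m-1)!$ for $m\ge1$ and $\BH^m=0$ for $m\le0$. Let $\oint$ and $\int_L$ denote $\frac1{2\pi\I}$ times the integral over a small circle about $0$ and over an upward vertical line to its right. Then, for integers $\lambda,\kappa\ge-\rho$,
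\begin{align*}
\KM(u,x;u',x')&=-2^{u-u'}\BH^{u-u'}(x-x')
+2\oint d\zeta\int_L\frac{d\omega}{\omega-\zeta}\,
\frac{e^{-\zeta^2+2x\zeta}}{e^{-\omega^2+2x'\omega}}\frac{\omega^{u'}}{\zeta^{u}},\\
\mathcal K(\lambda,\kappa)&=\oint d\zeta\int_L\frac{d\omega}{\omega-\zeta}\,
\frac{e^{-2\zeta^2+4\beta\zeta}}{e^{-2\omega^2+4\beta\omega}}\frac{\zeta^\kappa}{\omega^{\lambda+1}},\\
\mathcal A_{u,z}(\kappa)&=\int_L\frac{e^{\omega^2-2(z+\beta)\omega}}{\omega^{u+\kappa+1}}\,d\omega
-\oint d\zeta\int_L\frac{d\omega}{\omega-\zeta}\,
\frac{e^{-\zeta^2+2(\beta-z)\zeta}}{e^{-2\omega^2+4\beta\omega}}\frac{\zeta^{-u}}{\omega^{\kappa+1}},\\
\mathcal B_{u,z}(\lambda)&=\oint\frac{e^{-\zeta^2+2(z+\beta)\zeta}}{\zeta^{-u-\lambda}}\,d\zeta
-\oint d\zeta\int_L\frac{d\omega}{\omega-\zeta}\,
\frac{e^{-2\zeta^2+4\beta\zeta}}{e^{-\omega^2+2(\beta-z)\omega}}\,\zeta^{\lambda}\omega^{u}.
\end{align*}
The sum in \eqref{tac} has finitely many nonzero terms, as will be seen in Section~3.

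\medskip
We prove the three main theorems of \cite{AvM}. The first identifies the two models.

\begin{theorem}\label{T1}
In model I the vectors $\bz^{(u)}$ interlace: whenever the entries exist,
\begin{equation}\label{inter}
z^{(u)}_i\le z^{(u+1)}_i\le z^{(u)}_{i+1}\ \ (u<\rho),\qquad
z^{(u+1)}_i\le z^{(u)}_i\le z^{(u+1)}_{i+1}\ \ (u\ge\rho).
\end{equation}
The points $(u,z^{(u)}_i)$ form a determinantal process with kernel $\KT$. Models I and II have the same law.
\end{theorem}

Thus $\bx^{(k)}$ and $\by^{(k)}$ also make sense in model II, by splitting each ordered level as above. From now on
\[
n\ge\rho,\qquad \delta=n-\rho,\qquad \bx=\bx^{(n)},\qquad \by=\by^{(n)}.
\]
Let $\mathcal C_{\bx}$ be the cone of interlacing arrays $\bx^{(1)}\prec\dots\prec\bx^{(n-1)}\prec\bx$. The \emph{double cone} $\mathcal C_{\bx\by}$ is the part of $\mathcal C_\bx\times\mathcal C_\by$ on which $E$ holds. With $\Delta_n$ the Vandermonde determinant, the volume of $\mathcal C_\bx$ and the GUE eigenvalue density are
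\[
\Vol(\mathcal C_\bx)=\frac{\Delta_n(\bx)}{\prod_{j<n}j!},\qquad
\rho_n^{\rm GUE}(\bx)=\frac{2^{n(n-1)/2}}{\pi^{n/2}\prod_{j<n}j!}\,\Delta_n(\bx)^2\prod_ie^{-x_i^2}.
\]
For $j\in\BZ$, put
\begin{gather*}
\Phi_j(x)=\int_L\frac{e^{\omega^2+2x\omega}}{\omega^{j+1}}\,d\omega,\qquad
\tilde c_j=\int_L\frac{e^{2\omega^2-4\beta\omega}}{\omega^{j+1}}\,d\omega=2^{j/2}\Phi_j(-\beta\sqrt2),\\
c_j=\oint\frac{e^{-2\zeta^2+4\beta\zeta}}{\zeta^{j+1}}\,d\zeta,\qquad
a_j=\oint\frac{e^{2\zeta^2-4\beta\zeta}}{\zeta^{j+1}}\,d\zeta .
\end{gather*}

\begin{theorem}\label{T2}
In both models, the joint density of the $\bx^{(k)},\by^{(k)}$, $1\le k\le n$, equals
\begin{equation}\label{joint}
\frac1Z\,\frac{\rho_n^{\rm GUE}(\bx-\beta)\,\rho_n^{\rm GUE}(\by+\beta)}{\Vol(\mathcal C_\bx)\Vol(\mathcal C_\by)}
\end{equation}
on the double cone, and $0$ elsewhere. So, given $\bx$ and $\by$, the other levels are uniform on $\mathcal C_{\bx\by}$, and the density of $(\bx,\by)$ is \eqref{joint} times $\Vol(\mathcal C_{\bx\by})$. Moreover
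\begin{gather}
Z=\det(I-\mathcal K)_{[-\rho,-1]}=\det\bigl[a_{i-j}-\tilde c_{i-j}\bigr]_{1\le i,j\le\rho},\label{Z}\\
\Vol(\mathcal C_{\bx\by})=\det\Bigl[\frac{(y_j-x_i)^{n-1}}{(n-1)!}-\sum_{k=1}^n\mathcal L_{ik}\,\BH^{n+\delta}(y_j-x_k)\Bigr]_{1\le i,j\le n}.\label{vol}
\end{gather}
Here $\mathcal L_{ik}$ is the value at $x_i$ of $(-d/dx)^\delta\prod_{l\ne k}\frac{x-x_l}{x_k-x_l}$.
\end{theorem}

For the one-level densities, set $g(z)=e^{-(z+\beta)^2}/\sqrt\pi$ and, for $0\le u\le\rho$,
\begin{align*}
\widetilde\Delta_n(\bx)&=\Bigl|\det\bigl[1,x_i,\dots,x_i^{\delta-1},\Phi_\delta(x_i+\beta),\dots,\Phi_{n-1}(x_i+\beta)\bigr]_{i\le n}\Bigr|,\\
\widehat\Delta_u(\bz)&=\Bigl|\det\bigl[g(z_i),\dots,z_i^{\rho-u-1}g(z_i),\Phi_0(z_i+\beta),\dots,\Phi_{u-1}(z_i+\beta)\bigr]_{i\le\rho}\Bigr|.
\end{align*}

\begin{theorem}\label{T3}
In both models, $\bx^{(n)}$ has density
\[
\frac1Z\Bigl(\prod_{l=0}^{\delta-1}\frac{2^l}{l!}\Bigr)\widetilde\Delta_n(\bx)\,\Delta_n(\bx)\prod_{i=1}^n\frac{e^{-(x_i-\beta)^2}}{\sqrt\pi},
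\]
and the set $\by^{(n)}$ has the law of $-\bx^{(n)}$. For $0\le u\le\rho$, the density of $\bz^{(u)}$ is $\widehat\Delta_u(\bz)\,\widehat\Delta_{\rho-u}(-\bz)/Z$.
\end{theorem}

\noindent\emph{Remark.} These statements are made in \cite{AvM} for $\beta\ge0$. In the arXiv version of that paper, \eqref{vol} carries a factor $(-1)^{n-1}$, which must be dropped (see Section~7). The absolute values above fix the signs of the one-level densities.

\medskip
Our method is of Eynard--Mehta type \cite{EM,Jo,BR}. Obtaining a kernel from a generating function by means of $\det(I+XY)=\det(I+YX)$ is due to Tracy and Widom \cite{TW}. The extra rows and columns in Lemma~\ref{L3} are a form of the virtual variables of \cite{BFPS}, and row-by-row integration is used for volumes in \cite[Section 3]{AvM2}. The observation that makes the proof short is to keep the virtual variables of \emph{both} matrices throughout the overlap. The Gram matrix then has identity diagonal blocks, and its block inverse is \eqref{tac}, term for term.

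Section 2 writes down the density, and Section 3 rewrites the kernel. Section 4 contains the integration lemma, from which Section 5 derives all correlation functions. Sections 6 and 7 treat the one-level densities and the volume, and Section 8 passes to model II.

\section{The density of the matrix model}

Baryshnikov's theorem \cite{Bar} says that, before conditioning, $(\bx^{(1)},\dots,\bx^{(n)})$ has density $\rho_n^{\rm GUE}(\bx-\beta)/\Vol(\mathcal C_\bx)$ on interlacing arrays, and similarly for $B$. Multiplying the two densities and conditioning on $E$ gives \eqref{joint} for model I. The same applies to minors of $A$ and $B$ of two different sizes $\ge\rho$.

For $0\le u<\rho$ and $i=\rho-u$, condition \eqref{inter} reads
\[
y^{(i)}_1\le y_1^{(i-1)}\le\dots\le y^{(i)}_i\le x^{(u+1)}_1\le x^{(u)}_1\le\dots\le x^{(u+1)}_{u+1}.
\]
This is the interlacing for $B$, the $i$th inequality in $E$, and the interlacing for $A$. For other $u$, \eqref{inter} is the interlacing for one of the two matrices. So \eqref{inter} holds in model I, and on the levels $-\delta\le u\le n$ it describes the double cone.

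We use \eqref{inter} in the following form, which differs from it on a null set. List the points of level $u+1$ in increasing order. Put $-\infty$ in front if $u<\rho$, and put $+\infty$ at the end if $u<0$. This gives $N_u+1$ numbers $\theta_0,\dots,\theta_{N_u}$, and level $u$ ranges over the box
\begin{equation}\label{box}
z_i^{(u)}\in[\theta_{i-1},\theta_i),\qquad 1\le i\le N_u .
\end{equation}

\section{Notations and pairing formulas}

\subsection{Four families of functions}

Let $h_j(x)=\oint e^{-\zeta^2+2x\zeta}\zeta^{-j-1}d\zeta$. This is the Hermite polynomial divided by $j!$, with $h_0=1$ and $h_j=0$ for $j<0$. We have
\[
h_j'=2h_{j-1},\qquad \Phi_j'=2\Phi_{j-1},\qquad \Phi_{-1}(x)=\frac{e^{-x^2}}{2\sqrt\pi}.
\]
So for $j\ge0$, $\Phi_{-j-1}$ is $\Phi_{-1}$ times a polynomial with leading term $(-x)^j$. Moving $L$ to ${\rm Re}\,\omega=-x$ shows that every $\Phi_j$ has Gaussian decay at $-\infty$. For $0\le j<n$ define
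\begin{equation}\label{pqrs}
\begin{aligned}
p_j(u,z)&=h_{u-1-j}(\beta-z),& q_j(u,z)&=\Phi_{j-u}(z-\beta),\\
s_j(u,z)&=p_j(\rho-u,-z),& r_j(u,z)&=q_j(\rho-u,-z),
\end{aligned}
\end{equation}
and collect them in column vectors $p,q,r,s$. They satisfy
\begin{equation}\label{der}
\begin{aligned}
\partial_zf(u+1,z)&=-2f(u,z)&&\text{for }f=p_j,r_j,\\
\partial_zf(u,z)&=2f(u+1,z)&&\text{for }f=q_j,s_j.
\end{aligned}
\end{equation}
By the Vandermonde formula,
\begin{equation}\label{vdm}
\bigl|\det[q_j(n,x_i)]\bigr|=\Delta_n(\bx)\prod_{i}\frac{e^{-(x_i-\beta)^2}}{2\sqrt\pi}
=2^{-n(n+1)/2}\,\frac{\rho_n^{\rm GUE}(\bx-\beta)}{\Vol(\mathcal C_\bx)} .
\end{equation}
Hence, if \emph{each coordinate carries the measure $2\,dz$}, the density \eqref{joint} is $W/Z$, where
\begin{equation}\label{W}
W=\bigl|\det[r_j(-\delta,y_i)]\,\det[q_j(n,x_i)]\bigr| .
\end{equation}
On ordered vectors, both determinants have a sign depending only on $n$.

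\subsection{The kernel as a block inverse}

We write $\xi=(u,z)$ for points of $\BZ\times\BR$. Set $T(u,z;u',z')=\BH^{u-u'}(2(z'-z))$, and define two symmetric $n\times n$ matrices and a block matrix by
\[
U_{jk}=\tilde c_{j+k+1-\rho},\qquad V_{jk}=c_{\rho-1-j-k}\quad(0\le j,k<n),\qquad
G=\begin{pmatrix}I&U\\V&I\end{pmatrix}.
\]

\begin{lemma}\label{L1}
Both determinants in \eqref{Z} equal $\det G$. If $\det G\ne0$, then for $\xi,\xi'$ on the levels $-\delta,\dots,n$,
\begin{equation}\label{block}
\tfrac12\KT(\xi,\xi')=-T(\xi,\xi')+\begin{pmatrix}p(\xi)\\r(\xi)\end{pmatrix}^{\!\top}G^{-1}\begin{pmatrix}q(\xi')\\s(\xi')\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
Insert $(\omega-\zeta)^{-1}=\sum_{j\ge0}\zeta^j\omega^{-j-1}$ in the four double integrals of the introduction. Only terms with $j<n$ survive the $\zeta$-integration. The first term of \eqref{tac} becomes $2\bigl(-T(\xi,\xi')+p(\xi)^\top q(\xi')\bigr)$, and for $0\le j,k<n$,
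\begin{gather*}
\mathcal K(j-\rho,k-\rho)=(UV)_{jk},\\
\mathcal A_\xi(j-\rho)=(r-Up)_j(\xi),\qquad \mathcal B_{\xi'}(j-\rho)=(s-Vq)_j(\xi').
\end{gather*}
Also $\mathcal K(\lambda,\kappa)=0$ for $\kappa\ge0$ and $\mathcal B_{\xi'}(\lambda)=0$ for $\lambda\ge\delta$, since there is then no pole at $\zeta=0$. So the inverse and the sum in \eqref{tac} may be restricted to the $n$ indices $-\rho,\dots,\delta-1$. Now \eqref{block} is the block inversion formula
\[
G^{-1}=\begin{pmatrix}I&0\\0&0\end{pmatrix}+\begin{pmatrix}-U\\I\end{pmatrix}(I-VU)^{-1}\begin{pmatrix}-V&I\end{pmatrix},
\]
combined with $(I-VU)^\top=I-UV$.

Next, $\det G=\det(I-UV)=\det(I-\mathcal K)_{[-\rho,-1]}$. This does not depend on $n$, so take $n=\rho$ and let $J$ be the order-reversing permutation matrix. Then $UJ=[\tilde c_{i-j}]$, while $JV=[c_{i-j}]$ is unitriangular with inverse $[a_{i-j}]$. Thus $\det(I-UJ\cdot JV)=\det[a_{i-j}-\tilde c_{i-j}]$.
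\end{proof}

\subsection{Two pairings}

For a function $f(u,z)$ and $0\le j<n$, define
\[
Q_j(f)=2\int_\BR f(n,x)\,q_j(n,x)\,dx,\qquad
S_j(f)=\lim_{w\to-\infty}\sum_{v=-\delta}^{\rho-1}f(v+1,w)\,s_j(v,w).
\]

\begin{lemma}\label{L2}
For $0\le k<n$ and $\xi=(u,z)$ with $-\delta\le u<n$,
\[
\begin{array}{c|ccc}
f&p_k&r_k&T(\cdot,\xi)\\ \hline
Q_j(f)&\Id_{j=k}&U_{jk}&q_j(\xi)\\
S_j(f)&V_{jk}&\Id_{j=k}&s_j(\xi)
\end{array}
\]
\end{lemma}

\begin{proof}
Integrating by parts down to a Gaussian integral gives
\[
2\int_\BR q_j(n,x)\,e^{2\omega(\beta-x)}dx=\omega^{n-1-j}e^{\omega^2}.
\]
Apply this under the contour integrals defining $p_k$ and $r_k$:
\[
Q_j(p_k)=\oint\omega^{k-j-1}d\omega=\Id_{j=k},\qquad
Q_j(r_k)=\int_Le^{2\omega^2-4\beta\omega}\omega^{\rho-j-k-2}d\omega=U_{jk}.
\]
The number $Q_j(T(\cdot,\xi))$ is the $(n-u)$-fold integral of $q_j(n,\cdot)$ from $-\infty$ to $z$, with respect to $2\,dx$. By \eqref{der} it equals $q_j(\xi)$.

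Now consider the sum defining $S_j(f)$. For $f=p_k$ it is
\[
\sum_vh_{v-k}(\beta-w)\,h_{\rho-1-j-v}(\beta+w).
\]
This is the coefficient of $\zeta^{\rho-1-j-k}$ in $e^{-2\zeta^2+4\beta\zeta}$, which is $V_{jk}$ for every $w$.

For $f=r_k$ the sum vanishes at $w=+\infty$. By \eqref{der} and $s_j(\rho,\cdot)=0$, its $w$-derivative telescopes to $-2r_k(-\delta,w)s_j(-\delta,w)$. So, by \eqref{pqrs},
\[
S_j(r_k)=2\int_\BR r_k(-\delta,w)\,s_j(-\delta,w)\,dw=Q_k(p_j)=\Id_{j=k}.
\]

For $f=T(\cdot,\xi)$ and $w<z$, the sum is $\sum_{v\ge u}s_j(v,w)\,(2(z-w))^{v-u}/(v-u)!$. By \eqref{der} this is the Taylor expansion of the polynomial $s_j(u,z)$ about $w$.
\end{proof}

\section{Integration over the double cone}

Let $\mu_u$, $-\delta\le u<n$, be locally finite measures on $\BR$. Call a function $f(u,z)$ on the levels $-\delta,\dots,n$ a \emph{chain} if
\[
f(u+1,z)-f(u+1,z')=\int_{[z,z')}f(u,\cdot)\,d\mu_u\qquad(z\le z',\ -\delta\le u<n).
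\]
Suppose that $P_j$ and $R_j$, $0\le j<n$, are chains such that
\begin{itemize}
\item $P_j(u,\cdot)=0$ for $u\le j$, and $P_j(j+1,\cdot)=1$;
\item $R_j(u,\cdot)$ tends to $0$ at $+\infty$ and is $\mu_u$-integrable there.
\end{itemize}
Fix $w\in\BR$ and replace $-\infty$ by $w$ in the list of the $\theta_i$. This restricts the array to the half-line $[w,\infty)$.

\begin{lemma}\label{L3}
Integrate $\det[R_j(-\delta,z_i^{(-\delta)})]$ successively over the levels $u=-\delta,\dots,n-1$, each over its box \eqref{box} and with the measure $\mu_u$ on each coordinate. For $w\le x_1<\dots<x_n$ at level $n$, the result is the $2n\times2n$ determinant
\begin{equation}\label{master}
\pm\det\begin{pmatrix}P_j(n,x_i)&R_j(n,x_i)\\P_j(v,w)&R_j(v,w)\end{pmatrix},
\end{equation}
with rows $1\le i\le n$ and $-\delta<v\le\rho$. The sign depends only on $n$ and $\rho$.
\end{lemma}

\begin{proof}
Let $D_u$ be the square matrix whose columns are indexed by the chains $f=R_0,\dots,R_{n-1}$ and $f=P_j$, $0\le j<u$. Its rows are the $N_u$ rows $f(u,z^{(u)}_i)$ and the \emph{border rows} $f(v,w)$, $-\delta<v\le\min(u,\rho)$. We start from $\det D_{-\delta}$, so it suffices to show that integrating $\det D_u$ over level $u$ gives $\pm\det D_{u+1}$.

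The variable $z_i^{(u)}$ occurs in one row only. Integration replaces that row by
\[
f(u+1,\theta_{i-1})-f(u+1,\theta_i).
\]
Call the resulting matrix $D'$. On the other hand, the rows of $D_{u+1}$ are the old border rows and the rows $f(u+1,\theta_i)$ with $\theta_i$ finite; if $u<\rho$, the one with $\theta_0=w$ is the new border row. From each row $f(u+1,\theta_i)$ except the last, subtract the next one.

If $u<0$, this turns $D_{u+1}$ into $D'$, because all columns are $R_j$'s and these vanish at $\theta_{N_u}=+\infty$. If $u\ge0$, then $D_{u+1}$ has the additional column $P_u$, equal to $1$ in the rows $f(u+1,\theta_i)$ and to $0$ in the old border rows. After the subtractions this column contains a single $1$, whose minor is $\det D'$.
\end{proof}

\section{The correlation functions}

Fix distinct points $\xi_i=(u_i,z_i)$, $1\le i\le m$, and take $n$ so large that $-\delta\le u_i<n$ for all $i$. For $t_i\ge0$, let $\mu_u$ be $2\,dz$ plus an atom of mass $t_i$ at $z_i$ for each $i$ with $u_i=u$. Let $Z(t)$ be the integral of the weight \eqref{W} over all interlacing arrays on the levels $-\delta,\dots,n$, with respect to these measures. Then $Z(0)=Z$.

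The coefficient of $t_1\cdots t_m$ in $Z(t)/Z$ is obtained by pinning one coordinate at each $\xi_i$, in all possible ways, and integrating the density over the others. It is therefore the $m$-point correlation function of model I at $\xi_1,\dots,\xi_m$, relative to $2\,dz$.

\medskip\noindent
\emph{Step 1: the chains.} For $f=p_j,r_j$ define $\hat f$ by
\begin{equation}\label{hat}
\hat f=f+\sum_{i=1}^mT(\cdot,\xi_i)\,t_i\,\hat f(\xi_i).
\end{equation}
This is a recursion on the level, since $T(\xi,\xi_i)=0$ unless $\xi$ is on a higher level than $\xi_i$. For $z\le z'$ we have
\[
T(u+1,z;\xi_i)-T(u+1,z';\xi_i)=2\int_z^{z'}T(u,x;\xi_i)\,dx+\Id_{u=u_i}\Id_{z\le z_i<z'} .
\]
Together with \eqref{der}, this shows that $\hat f$ is a chain for the measures $\mu_u$. The recursion gives $\hat p_j=p_j$ on the levels $u\le j+1$. It also gives $\hat r_j=r_j$ on level $-\delta$, and on every level to the right of all the $z_i$. So Lemma~\ref{L3} applies with $P_j=\hat p_j$ and $R_j=\hat r_j$.

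\medskip\noindent
\emph{Step 2: the last integration.} Multiply \eqref{master} by $\det[q_j(n,x_i)]$ and integrate over $w\le x_1<\dots<x_n$ with respect to $\prod 2\,dx_i$. The integrand is symmetric, so we may integrate over $[w,\infty)^n$ and divide by $n!$. Expanding $\det[q_j(n,x_i)]$ into its $n!$ terms (Andr\'eief's identity) replaces the first $n$ rows of \eqref{master} by
\[
2\int_w^\infty\hat f(n,x)\,q_j(n,x)\,dx,\qquad 0\le j<n.
\]
Since $s_j(v,w)$ is $1$ for $v=\rho-1-j$ and $0$ for larger $v$, the border rows can be replaced, up to a fixed sign, by
\[
\sum_{v=-\delta}^{\rho-1}\hat f(v+1,w)\,s_j(v,w),\qquad 0\le j<n.
\]
Let $w\to-\infty$. The integral of $W$ increases to $Z(t)$, and the rows converge to $Q_j(\hat f)$ and $S_j(\hat f)$. These are given by \eqref{hat} and Lemma~\ref{L2}. To write the result, let
\begin{itemize}
\item $F$ be the $m\times2n$ matrix with rows $(p(\xi_i)^\top,r(\xi_i)^\top)$, and $\hat F$ its analogue for $\hat p,\hat r$;
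\item $\Gamma$ be the $2n\times m$ matrix with columns $\binom{q(\xi_i)}{s(\xi_i)}$;
\item $\mathsf T=[T(\xi_i,\xi_j)]$ and $t={\rm diag}(t_i)$.
\end{itemize}
Then $\hat F=(I-\mathsf Tt)^{-1}F$ by \eqref{hat}, and
\begin{equation}\label{Zt}
Z(t)=\epsilon\,\det\bigl(G+\Gamma t\hat F\bigr),
\end{equation}
where $\epsilon=\pm1$ depends only on $n$ and $\rho$.

\medskip\noindent
\emph{Step 3: the kernel.} At $t=0$ we find $\epsilon\det G=Z>0$, so $G$ is invertible. As $\beta\to+\infty$, $U$ has Gaussian decay and $V$ polynomial growth, so $\det G\to1$. Hence $\epsilon=1$, and \eqref{Z} follows from Lemma~\ref{L1}.

Since $\mathsf Tt$ is nilpotent, $\det(I-\mathsf Tt)=1$. Therefore
\begin{align*}
\frac{Z(t)}Z&=\det\bigl(I+G^{-1}\Gamma t\hat F\bigr)
=\det\bigl(I+(I-\mathsf Tt)^{-1}FG^{-1}\Gamma t\bigr)\\
&=\det\bigl(I+(FG^{-1}\Gamma-\mathsf T)\,t\bigr).
\end{align*}
The coefficient of $t_1\cdots t_m$ is $\det(FG^{-1}\Gamma-\mathsf T)$, which equals $\det[\frac12\KT(\xi_i,\xi_j)]$ by \eqref{block}. Passing from $2\,dz$ to $dz$ removes the factor $\frac12$. Thus model I is determinantal with kernel $\KT$.\qed

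\section{The one-level densities}

Take the minor of $B$ of size $\rho$, so that the array starts at level $0$. By \eqref{vdm} its weight there is $|\det[\Phi_{-j}(z_i+\beta)]_{1\le i,j\le\rho}|$. Let $\psi_u(\bz)$ be the integral of this weight over the levels $0,\dots,u-1$, with respect to $2\,dz$, when level $u$ is $\bz$. Write $e_j(x)=x^j/j!$, with $e_j=0$ for $j<0$. We claim that
\[
\psi_u(\bz)=\pm\det\bigl[e_0(2z_i),\dots,e_{u-\rho-1}(2z_i),\Phi_{u-\rho}(z_i+\beta),\dots,\Phi_{u-1}(z_i+\beta)\bigr],
\]
with a sign independent of $\bz$ and with no $e_j$-columns for $u\le\rho$.

This holds for $u=0$. Integration over the box \eqref{box} raises every index by one and takes the difference of the values at $\theta_i$ and $\theta_{i-1}$. For $u<\rho$, all entries vanish at $\theta_0=-\infty$, so adding rows undoes the differences. For $u\ge\rho$, they are undone by adjoining a column of $1$'s, as in Lemma~\ref{L3}. This proves the claim. Column operations now give
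\[
\psi_u=2^{u-\rho}\,\widehat\Delta_u\quad(0\le u\le\rho),\qquad
\psi_n=\Bigl(\prod_{l=0}^{\delta-1}\frac{2^l}{l!}\Bigr)\widetilde\Delta_n .
\]

The density of $\bx^{(n)}$ is $2^n\psi_n(\bx)\,|\det[q_j(n,x_i)]|/Z$. The map $(A,B)\mapsto(-B,-A)$ preserves $\BP$ and acts on points by $(u,z)\mapsto(\rho-u,-z)$. This gives the law of $\by^{(n)}$. It also shows that, for $0\le u\le\rho$, the levels above $u$ contribute $\psi_{\rho-u}(-\bz)$, so that $\bz^{(u)}$ has density $2^\rho\psi_u(\bz)\psi_{\rho-u}(-\bz)/Z$. With \eqref{vdm}, this is Theorem~\ref{T3} for model I.\qed

\section{The volume formula}

Both sides of \eqref{vol} are translation invariant, so assume that all $x_i$ and $y_j$ are positive. The restriction to $[0,\infty)$ then has no effect on $\mathcal C_{\bx\by}$. Apply Lemma~\ref{L3} with $w=0$, with $\mu_{-\delta}$ the counting measure on $\{y_1,\dots,y_n\}$, and with $\mu_u=dz$ for $u>-\delta$. As chains take
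\begin{gather*}
P_j(u,z)=e_{u-1-j}(-z),\\
R_{j-1}(-\delta,z)=\Id_{z=y_j},\qquad R_{j-1}(u,z)=\BH^{u+\delta}(y_j-z)\quad(u>-\delta).
\end{gather*}
The integral in the lemma is then $\Vol(\mathcal C_{\bx\by})$. Label the border rows by $l=v+\delta-1$. For $1\le i,j\le n$ and $0\le k,l<n$, set
\[
X_{ik}=e_{n-1-k}(-x_i),\quad H_{ij}=\BH^{n+\delta}(y_j-x_i),\quad M_{lk}=\Id_{l=k+\delta},\quad Y_{lj}=e_l(y_j).
\]
Then
\[
\pm\Vol(\mathcal C_{\bx\by})=\det\begin{pmatrix}X&H\\M&Y\end{pmatrix}
=\det X\,\det(Y-MX^{-1}H)=\det\bigl(XY-XMX^{-1}H\bigr).
\]
By the binomial theorem, $(XY)_{ij}=e_{n-1}(y_j-x_i)$. The columns of $X$ are the values at the $x_i$ of a basis of the polynomials of degree $<n$. The columns of $XM$ are the values of $(-d/dx)^\delta$ of the same polynomials. So $XMX^{-1}$ is the matrix of $(-d/dx)^\delta$ in the Lagrange basis, which is $\mathcal L$.

To find the sign, take $y_n<x_1$. Then $H=0$, and the determinant is
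\[
\det X\det Y=\frac{\Delta_n(\bx)\,\Delta_n(\by)}{\prod_{j<n}(j!)^2}>0 .
\]
The sign is therefore $+$, which proves \eqref{vol}.\qed

\section{Identification of the two models}

By Section 5, models I and II have the same correlation functions. On any finite set of levels, model I has a fixed finite number of points, so these functions vanish beyond a certain order. For bounded, compactly supported $\phi$, the expectation of $\prod_\xi(1+\phi(\xi))$ over the points of the process is therefore the same finite sum of integrals of correlation functions in both models. These expectations determine the law of a point process, so the two laws coincide.

This completes the proof of Theorem~\ref{T1}. Theorems~\ref{T2} and~\ref{T3} were proved above for model I, and hence hold for model II as well.\qed

\end{document}
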